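# A Convergent Mittag-Leffler Expansion for Any Number of Thresholds and the Spectrum of Λ(1405)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yamada and Morimatsu extracted the Λ(1405) pole by fitting the πΣ spectra to the imaginary part of a two-channel pole sum. Their expansion was later extended to three channels. We give an elementary pole expansion for any number $N$ of two-body thresholds, which needs no uniformizing variable and has an explicit truncation bound. For $N$ coupled S waves with arbitrary masses and a finite-range potential with a generic step at its edge, we prove that the poles alone reproduce the interior Green's function, at an explicit rate. We also show that an exclusive spectrum with a threshold cusp is never the imaginary part of a single meromorphic function. The formula fitted to Λ(1405) therefore cannot be exact, whatever the number of poles. We identify the missing term and derive the exact formula, which can include all six meson–baryon thresholds of the Λ(1405) region.

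## I. Introduction

Many hadron resonances lie within a few tens of MeV of one or more two-body thresholds [1]. A Breit–Wigner term has no branch points, so their analysis calls for a pole expansion that respects the thresholds.

Yamada and Morimatsu [2] obtained such an expansion for two channels, using Kato's uniformizing variable $z$ [3]. In Ref. [4] they fitted the πΣ mass distributions in $\gamma p\to K^+\pi\Sigma$ to

$$
\frac{d\sigma}{dM}=\operatorname{Im}\sum_{n=1}^{m}\left(\frac{c_n}{z-z_n}-\frac{c_n^*}{z+z_n^*}\right). \tag{1}
$$

They found one Λ(1405) pole, near $1420-48i$ MeV, and inferred convergence from its stability between $m=2$ and $m=3$. The neglect of distant poles in that fit was questioned in Ref. [5].

For three channels the Riemann surface is a torus, and Yamada, Morimatsu and Sato [6] expanded the amplitude in Weierstrass zeta functions. For $N\ge4$ the surface has higher genus [7], and we know of no corresponding formula. Multichannel expansions in the energy plane hold only away from the thresholds, or leave them in a background integral [8]. Convergence of pure pole sums is a classical subject for one channel [9], and finite-basis expansions exist for two [10].

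This paper goes beyond these results in three ways.

1. We construct the expansion for every $N$ (Theorem 1).
2. We prove that Eq. (1) omits a term at the $\bar KN$ threshold, and we give the exact expansion of an exclusive spectrum (Theorems 2 and 3).
3. We prove convergence of the pure pole sum, for every $N$, in a class of coupled-channel Schrödinger problems (Theorem 4).

All results are analytic. We do not refit the data.

## II. Mittag-Leffler expansion approach for N thresholds

Let $x$ be the squared invariant mass, or the energy in a nonrelativistic problem, and let $t_1<\dots<t_N$ be the thresholds. The $2^N$ sheets form the connected Riemann surface

$$
X=\{p=(x,q_1,\dots,q_N):\ q_j^2=x-t_j\}.
$$

The local coordinate is $q_j$ at points over $t_j$, and $x$ elsewhere. On the physical sheet all $\operatorname{Im}q_j\ge0$. Away from pseudothresholds and $s=0$, relativistic momenta equal $q_j$ times analytic factors.

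We replace the pole term $1/(z-z_n)$ by

$$
K(p,p')=\frac1{x-x'}\prod_{j=1}^N\frac{q_j+q_j'}{2q_j'}. \tag{2}
$$

Cauchy kernels on Riemann surfaces are classical [11], and the separation of odd powers of the momenta has been used for the Jost matrix [12]. The useful feature of Eq. (2) is that, at $x=x'$, the product equals one on the sheet of $p'$ and zero on every other sheet.

Let $\Omega$ be a bounded domain of the $x$ plane whose boundary is piecewise smooth and avoids the thresholds. Let $X_\Omega$ be the part of $X$ over it.

**Theorem 1.** *Let $\mathcal A$ be meromorphic near the closure of $X_\Omega$, with poles $p_n$ inside and none on the boundary.*

*(a) In $X_\Omega$,*

$$
\mathcal A(p)=\sum_n\mathcal A_n(p)+B(p),\qquad
B(p)=-\frac1{2\pi i}\oint_{\partial X_\Omega}\mathcal A(p')K(p,p')\,dx', \tag{3}
$$

*where $\mathcal A_n(p)=\operatorname{Res}_{p'=p_n}\mathcal A(p')K(p,p')\,dx'$ is singular only at $p_n$, and $B$ is holomorphic. For a simple pole away from the thresholds, with $\mathcal A\simeq R_n/(x-x_n)$,*

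$$
\mathcal A_n(p)=\frac{R_n}{x-x_n}\prod_{j=1}^N\frac{q_j+q_{jn}}{2q_{jn}}. \tag{4}
$$

*(b) Let $\Omega$ be the disc $|x-x_0|<L$, let all $|t_j-x_0|\le\ell<L/2$, and let $|\mathcal A|\le M$ on $\partial X_\Omega$. For each $\nu\ge1$ there is a polynomial $P_\nu$ in $q_1,\dots,q_N$, of total degree less than $\nu$, such that*

$$
|B-P_\nu|\le 2\cdot3^{N/2}M\,\frac{\kappa^\nu}{1-\kappa},\qquad \kappa=\sqrt{2\ell/L}, \tag{5}
$$

*on all sheets over $|x-x_0|\le\ell$.*

*Proof.* (a) The differential $K\,dx'$ is holomorphic in both points whenever $p\ne p'$. Indeed, the factors $1/q_j'$ are harmless because $dx'/q_j'=2\,dq_j'$. If $x=x'$ but $p\neq p'$, then $q_j\ne q_j'$ for some $j$, and

$$
\frac{q_j+q_j'}{x-x'}=\frac1{q_j-q_j'}
$$

is regular. For $p$ away from the thresholds and poles, $\mathcal A K\,dx'$ has residue $-\mathcal A(p)$ at $p'=p$. The residue theorem gives Eq. (3), and continuity extends it to the thresholds.

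(b) Define

$$
B_\lambda(p)=\frac1{2\pi i}\oint_{\partial X_\Omega}\frac{\mathcal A(p')\,dx'}{x'-x_0-\lambda^2(x-x_0)}\prod_j\frac{1+v_j}{2},\qquad v_j=\frac{\lambda q_j}{q_j'},
$$

so that $B_1=B$. For $|\lambda|\le1/\kappa$ the denominator has modulus at least $L/2$, and $|v_j|^2\le L/(L-\ell)\le2$. Summed over the sheets, the modulus of the product is

$$
\prod_j\frac{|1+v_j|+|1-v_j|}2\le\prod_j\sqrt{1+|v_j|^2}\le3^{N/2}.
$$

Hence $|B_\lambda|\le2\cdot3^{N/2}M$. By Cauchy's estimate, the coefficient of $\lambda^h$ is at most $2\cdot3^{N/2}M\kappa^h$ in modulus. It is a polynomial of degree at most $h$ in the $q_j$, since $x=q_1^2+t_1$. Let $P_\nu$ be the sum of the coefficients with $h<\nu$. The remaining ones give Eq. (5). ∎

Left-hand and three-body cuts can be kept outside $\Omega$ in part (a). They then contribute only to $B$.

Scattering amplitudes satisfy $\mathcal A(\bar p)=\mathcal A(p)^*$, where $\bar p=(x^*,-q_1^*,\dots,-q_N^*)$. Since $K(\bar p,\bar p')=K(p,p')^*$, a pole pair contributes

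$$
R_nK(p,p_n)+R_n^*K(p,\bar p_n).
$$

This is real on the physical axis below $t_1$, and it is a power series in $q_j$ at each $t_j$. Each pair thus has the proper square-root behavior at all $N$ thresholds.

The known expansions are special cases. For $N=1$, $K=1/[2q'(q-q')]$. For $N=2$, put $\Delta^2=t_2-t_1$ and $z=(q_1+q_2)/\Delta$. Then $q_{1,2}=\frac\Delta2(z\pm z^{-1})$ and $dx/dz=2q_1q_2/z$, so that

$$
R_nK(p,p_n)=\frac{R_n}{4q_{1n}q_{2n}}\,\frac{z+z_n}{z-z_n}=\frac{c_n}{z-z_n}+\frac{c_n}{2z_n},
$$

where $c_n$ is the residue in $z$. The constants of a pair add to a real number, and the imaginary part is Eq. (1).

A new feature appears for $N\ge3$. Write $q_J=\prod_{j\in J}q_j$ for $J\subset\{1,\dots,N\}$. At large $x$, a finite pole sum is

$$
\sum_nR_nK(p,p_n)=2^{-N}\sum_J\sum_{h\ge0}\frac{q_J}{x^{h+1}}\sum_n\frac{R_nx_n^h}{q_{Jn}}.
$$

Signed averages over the sheets separate the different $J$. The sum is therefore bounded at infinity on all sheets if and only if

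$$
\sum_n\frac{R_nx_n^h}{q_{Jn}}=0\qquad\text{whenever }2h+3\le|J|. \tag{6}
$$

The number of these sum rules is

$$
\sum_{J\ne\emptyset}\left\lfloor\frac{|J|-1}2\right\rfloor=(N-3)2^{N-2}+1,
$$

which is the genus of $X$.

Suppose that an amplitude is bounded at infinity and has finitely many poles, all of the type (4). Equation (5), with $\nu=1$ and $L\to\infty$, shows that it equals its pole sum plus a constant. For $N=3$ we thus obtain an algebraic form of the zeta-function formula of Ref. [6], with one sum rule. Equation (6) need not be imposed on a sum truncated to a finite energy window.

## III. Application to the spectrum of Λ(1405)

The relevant neutral channels are $\pi^0\Lambda$, $\pi^0\Sigma^0$, $\pi^-\Sigma^+$, $\pi^+\Sigma^-$, $K^-p$ and $\bar K^0n$. Their thresholds lie near 1251, 1328, 1329, 1337, 1432 and 1437 MeV. Reference [4] used a separate two-channel variable for each πΣ charge state and a single $\bar KN$ threshold. Equation (4) with $N=6$ treats them all on one surface, which has 64 sheets and genus 49. As in Ref. [4], we neglect Coulomb forces.

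### A. Exclusive spectra across a threshold

The optical theorem expresses the sum over all open channels as an imaginary part. A πΣ distribution selects one channel $f$ and has the form

$$
w_f=q_f\|F\|^2. \tag{7}
$$

The components of the vector $F$ are the production amplitudes for the unobserved spins and partial waves, with smooth kinematic factors absorbed. Our inner product is antilinear in its first argument.

Consider a threshold $t_l>t_f$ and put $y=x-t_l=q_l^2$. Near $t_l$ we may also absorb $\sqrt{q_f}$ into $F$. We take $F$ holomorphic in $q_l$ and split it as usual in the theory of cusps [13]:

$$
F=F_e(y)+q_lF_o(y).
$$

**Theorem 2.** *(a) There is a function $\mathcal A$, meromorphic in $q_l$ near zero, with $w_f=\operatorname{Im}\mathcal A$ on both sides of $t_l$, if and only if $F_o\equiv0$. In that case $w_f$ is analytic in $x$ and has no cusp.*

*(b) Write $w_f=w_0+u_\pm|y|^{1/2}+v_\pm y+O(|y|^{3/2})$ for $\pm y>0$. Then*

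$$
2w_0\,(v_+-v_-)\ \ge\ u_+^2+u_-^2, \tag{8}
$$

*with equality when $F$ has one component. In contrast, $\operatorname{Im}\mathcal A$ always has $v_+=v_-$.*

*Proof.* On the physical axis $q_l=\sqrt y$ above threshold and $q_l=i\sqrt{|y|}$ below it. On both sides,

$$
w_f=\|F_e\|^2+2\operatorname{Re}\big(q_l\langle F_e,F_o\rangle\big)+|y|\,\|F_o\|^2. \tag{9}
$$

The squared norms and the inner product are power series in real $y$. The middle term contains only half-odd powers of $|y|$. The integer-power series on the two sides therefore differ by $2y\|F_o\|^2$.

For $\mathcal A=\mathcal A_e(y)+q_l\mathcal A_o(y)$, the integer-power part of $\operatorname{Im}\mathcal A$ is $\operatorname{Im}\mathcal A_e(y)$, which is the same series on both sides. Equality with $w_f$ thus forces $F_o\equiv0$. Conversely, if $F_o\equiv0$, take $\mathcal A=i\langle F_e(y^*),F_e(y)\rangle$.

Evaluating the coefficients in Eq. (9) at $y=0$ gives

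$$
w_0=\|F_e\|^2,\qquad u_+-iu_-=2\langle F_e,F_o\rangle,\qquad v_+-v_-=2\|F_o\|^2.
$$

Equation (8) is now the Cauchy–Schwarz inequality. ∎

The last term of Eq. (9) is what Eq. (1) omits. Unitarity fixes its size. With channel momenta $k=\operatorname{diag}(k_j)$, use the standard near-threshold representation [14]

$$
T=(1-i\mathsf Kk)^{-1}\mathsf K,\qquad \mathcal F=(1-i\mathsf Kk)^{-1}\mathsf P,\qquad w_f=k_f\|\mathcal F_f\|^2,
$$

where $\mathsf K$ and $\mathsf P$ are analytic in $x$, and $\mathsf K$ is real and symmetric. At threshold, $\partial\mathcal F_f/\partial k_l=iT_{fl}\mathcal F_l$ and $\sum_{f<l}k_f|T_{fl}|^2=\operatorname{Im}T_{ll}$. If the slopes $v_\pm$ are taken with respect to $k_l^2$, it follows that

$$
\sum_{f<l}(v_+-v_-)_f=2\operatorname{Im}T_{ll}\;\|\mathcal F_l\|^2\Big|_{x=t_l}. \tag{10}
$$

For $K^-p$, $\operatorname{Im}T_{ll}\approx0.9$ fm [15]. The omitted term is therefore present whenever S-wave $K^-p$ pairs are produced at threshold.

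Theorem 2 has two consequences within the two-channel setting of Ref. [4].

First, if $F_o\not\equiv0$, no sequence of pole sums that is uniformly bounded in a fixed disc about $z=1$ can have imaginary parts converging to the πΣ spectrum at the physical energies in that disc. By Montel's theorem a subsequence would have a holomorphic limit, contradicting part (a). Increasing $m$ in Eq. (1) cannot yield both the exact spectrum and a locally uniformly convergent amplitude.

Second, none of the 27 central three-pair curves fitted to the πΣ distributions is exactly of the form (7). By part (a), such a curve would have no half-odd powers. This requires $\operatorname{Im}\mathcal A_o=0$ for $y>0$ and $\operatorname{Re}\mathcal A_o=0$ for $y<0$. Hence $\mathcal A_o\equiv0$, that is, $\mathcal A(z)=\mathcal A(1/z)$. But every fitted function has a pole at $z_1=0.524+0.316i$ and none at $1/z_1=1.40-0.84i$.

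### B. Fitting procedure

One exact remedy is to expand the amplitude. For poles of the type (4), Theorem 1 gives, at all physical energies in $\Omega$ above $t_f$,

$$
w_f=q_f\,\Big\|\sum_nR_nK(p,p_n)+B(p)\Big\|^2, \tag{11}
$$

where $R_n$ and $B$ are now vectors. This expression remains nonnegative and satisfies Eq. (8) when poles are dropped or $B$ is replaced by a polynomial.

There is also an exact formula that is linear in the pole terms, like Eq. (1). It uses continuation of the complex-conjugate amplitude, a device familiar from the multipole representation of neutron cross sections [16]. For $f\le l\le N$, the physical points with $t_l<x<t_{l+1}$, where $t_{N+1}=\infty$, are fixed by the reflection

$$
\tau_lp=(x^*,q_1^*,\dots,q_l^*,-q_{l+1}^*,\dots,-q_N^*).
$$

**Theorem 3.** *Let $\Omega$ be symmetric about the real axis, and let $F$ satisfy the assumptions of Theorem 1. Suppose that its poles $p_n$ are of the type (4) and that no $\tau_lp_n$ is a pole. For physical $x\in\Omega$ with $t_l<x<t_{l+1}$,*

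$$
w_f=\operatorname{Im}\sum_nC_n^{(l)}K(p,p_n)+B^{(l)}(p),\qquad
C_n^{(l)}=2i\,q_{fn}\,\langle F(\tau_lp_n),R_n\rangle. \tag{12}
$$

*Here $B^{(l)}$ is the boundary term of Theorem 1 for $\Phi_l(p)=q_f\langle F(\tau_lp),F(p)\rangle$.*

*Proof.* The function $\Phi_l$ is meromorphic, equals $w_f$ on the stated interval, and obeys $\Phi_l(\tau_lp)=\Phi_l(p)^*$. Its residue at $p_n$ is $C_n^{(l)}/2i$, and its residue at $\tau_lp_n$ is the complex conjugate. It has no other poles. For $p=\tau_lp$ we have $K(p,\tau_lp_n)=K(p,p_n)^*$. The two poles therefore contribute $\operatorname{Im}[C_n^{(l)}K(p,p_n)]$ to Eq. (3). ∎

The pole positions are thus common to all intervals, but the coefficients change at each threshold.

As a check, take the Flatté amplitude [17] $\mathcal A=(x_R-x-i\sum_jg_jq_j)^{-1}$, with residues $R_n$ and spectra $w_f=g_fq_f|\mathcal A|^2$. At a pole, $\mathcal A(\tau_lp_n)^*=(2i\sum_{j\le l}g_jq_{jn})^{-1}$, so

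$$
C_n^{(l)}=R_n\,\frac{g_fq_{fn}}{\sum_{j\le l}g_jq_{jn}}.
$$

This depends on $l$. Its sum over the open channels $f$ is $R_n$, as the optical theorem requires.

An analysis can proceed as follows.

i. Define the $q_j$ from the physical thresholds.

ii. Choose pole positions, including their sheets, common to all data sets.

iii. Fit Eq. (11), with $B$ replaced by a polynomial $P_\nu$. For $\nu=2$ this adds $N+1$ coefficients per amplitude.

iv. Increase $\nu$ and the number of poles. When no other cuts enter the disc, Eq. (5) bounds the truncation error of the amplitude.

### C. Convergence of the Mittag-Leffler expansion

We now show that $B$ can be removed entirely. Consider $N$ coupled S waves with energy $x$ and reduced masses $\mu_j$:

$$
-u''+U(r)u=k^2u,\qquad k=\operatorname{diag}(\beta_jq_j),\qquad\beta_j=\sqrt{2\mu_j}.
$$

The matrix $U$ is real, symmetric, of bounded variation, and zero for $r>a$. Write $U(a)$ for its left limit at $a$, and $\beta_-$, $\beta_+$ for the smallest and largest $\beta_j$. We assume that

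$$
\text{all principal minors of }\ Q_{ij}=\frac{U_{ij}(a)}{\beta_i+\beta_j}\ \text{ are nonzero.} \tag{13}
$$

This excludes only a set of matrices $U(a)$ of measure zero. It holds whenever $U(a)$ is definite, because $Q=\int_0^\infty e^{-\beta t}U(a)e^{-\beta t}dt$ with $\beta=\operatorname{diag}(\beta_j)$. Some condition is necessary, since for $U=0$ there are no poles.

For $r,r'\in[0,a]$, the Green's function is defined by

$$
(-\partial_r^2+U-k^2)G=\delta(r-r'),\qquad G(0,r')=0,\qquad(\partial_r-ik)G(a,r')=0,
$$

and by continuity at the endpoints in $r'$. Let $\varphi$ be the matrix solution with $\varphi(0)=0$ and $\varphi'(0)=1$, which is entire in $x$. Then $G$ is meromorphic on $X$, with poles only at zeros of $\mathcal J=\det[\varphi'(a)-ik\varphi(a)]$. Let $G_n$ denote the pole terms of Theorem 1.

**Theorem 4.** *Assume (13). There is a set of radii $\rho$, meeting every sufficiently distant unit interval, along which*

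$$
G(r,r';p)=\sum_{|x_n|<\rho^2}G_n(r,r';p)+O(\rho^{-\alpha}),\qquad
\alpha=\min\Big\{1,\frac{\beta_-}{\beta_+}\Big(2-\frac ba\Big)\Big\}, \tag{14}
$$

*for every $b<2a$. The estimate is uniform for $r+r'\le b$ and for $p$ in any compact pole-free subset of $X$, thresholds included. The sum has $m=O(\rho)$ terms, so the error is also $O(m^{-\alpha})$.*

*Proof.* We bound $G$ on all sheets over the circle $|x|=\rho^2$. Write $x=q^2$ with $|q|=\rho$ and $\eta=\operatorname{Im}q\ge0$. In Steps 1–4, $k$ and $G$ denote physical-sheet values, so that $k_j=\beta_jq+O(1/\rho)$. Positive constants $c$ are independent of $q$.

*Step 1: the physical sheet.* The free Green's function is

$$
G_0(r,r')=(2ik)^{-1}\big(e^{ik(r+r')}-e^{ik|r-r'|}\big).
$$

Its norm is at most $c\rho^{-1}e^{-\beta_-\eta|r-r'|}$. By the triangle inequality in the exponents, the Born term of order $h$ is at most $(c/\rho)^{h+1}e^{-\beta_-\eta|r-r'|}$. For large $\rho$, therefore, $\mathcal J\ne0$ and

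$$
\|G(r,r')\|\le c\rho^{-1}e^{-\beta_-\eta|r-r'|}. \tag{15}
$$

*Step 2: the other sheets.* Let $G^J$ be the Green's function with $k_j\to-k_j$ for $j\in J\neq\emptyset$. We express it through physical-sheet quantities, in the spirit of Ref. [18].

For $r<a$, $G(r,a)$ solves the homogeneous equation, and $(\partial_r-ik)G(r,a)\to1$ as $r\to a$. Put $G^J(r,r')=G(r,r')-G(r,a)Z(r')$, where only the rows of $Z$ in $J$ are nonzero. The reversed boundary conditions become

$$
\big[(2ik)^{-1}+G(a,a)\big]_{JJ}\,Z_J=G(a,r')_J,
$$

where a single subscript $J$ selects rows. Define $W=2ik\,[(2ik)^{-1}+G(a,a)]\,2ik$. Equation (15) gives

$$
\|G^J(r,r')-G(r,r')\|\le c\,\|(W_{JJ})^{-1}\|\,e^{-\beta_-\eta(2a-r-r')}. \tag{16}
$$

Now use $G=G_0-G_0UG_0+G_0UGUG_0$. With the diagonal matrix $\chi(r)=e^{ik(a+r)}-e^{ik(a-r)}$, we find

$$
W=2ike^{2ika}-\int_0^a\chi U\chi\,dr+\int_0^a\!\!\int_0^a\chi(r)U(r)G(r,r')U(r')\chi(r')\,dr\,dr'. \tag{17}
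$$

*Step 3: asymptotics of $W$.* Set

$$
d_j=2\beta_jq^2e^{2i\beta_jqa},\qquad D=\operatorname{diag}(d_j),\qquad \Lambda=\operatorname{diag}\big(\sqrt{1+|d_j|}\big).
$$

We claim that, uniformly in $0\le\eta\le\rho$,

$$
iqW=Q-D+\Lambda\,\mathcal E\Lambda,\qquad\|\mathcal E\|\to0\quad(\rho\to\infty). \tag{18}
$$

The first term of Eq. (17) contributes $-D[1+O(1/\rho)]$ to $iqW$.

If $\eta\le(\ln\rho)/(4\beta_+a)$, every $|d_j|\ge c\rho^{3/2}$. The other contributions to $iqW$, and $Q$ itself, are $O(\rho)$. Hence $\mathcal E=O(\rho^{-1/2})$.

In the remaining range $\eta\to\infty$ with $\rho$. Since $\int\|\chi\|\,dr\le c/\eta$, the double integral contributes $O(\eta^{-2})$ to $iqW$. In the single integral, $\chi_i\chi_j$ is a sum of four exponentials. Integration by parts gives for the leading one

$$
\int_0^aU_{ij}\,e^{i(k_i+k_j)(a-r)}dr=\frac{i}{k_i+k_j}\,[U_{ij}(a)+o(1)].
$$

The remainder tends to zero by dominated convergence for the finite measure $|dU_{ij}|$ on $(0,a)$. This term contributes $Q_{ij}+o(1)$.

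The other three exponentials are $O(e^{-\beta_-a\eta})$ on $[0,a]$. Their frequencies in $r$ are $k_i+k_j$ and $\pm(k_i-k_j)$. There are two cases.

- If the frequency has modulus at least $c\rho$, integration by parts bounds the contribution to $iqW$ by $O(e^{-\beta_-a\eta})=o(1)$.
- Otherwise $\beta_i=\beta_j$ and the exponential is $O(e^{-2\beta_ia\eta})$. Its contribution is $O(|d_i|/\rho)=O(\Lambda_{ii}\Lambda_{jj}/\rho)$.

This proves Eq. (18).

*Step 4: choice of the radii.* For each $J$ and each $j\in J$, define the polynomial

$$
\pi_{J,j}(d)=\det(Q-d\,\Pi_j)_{J'J'},\qquad J'=\{i\in J:\beta_i\ge\beta_j\},
$$

where $\Pi_j$ projects on the channels with $\beta_i=\beta_j$. By (13), $\pi_{J,j}(0)\ne0$. Let $\Theta$ be the finite set of arguments of the roots of all these polynomials.

Call $\rho$ admissible if all the angles $\pm2\beta_ja\rho$ are at distance at least $\delta$ from $\Theta$, modulo $2\pi$. The excluded radii have measure $O(\delta)$ in any unit interval. We fix $\delta>0$ so small that every unit interval contains an admissible radius.

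We claim that, for large admissible $\rho$,

$$
\frac{|\det(Q-D)_{JJ}|}{\prod_{j\in J}(1+|d_j|)}\ge c>0. \tag{19}
$$

Suppose instead that the ratio tends to zero along a sequence with $\rho\to\infty$. Pass to a subsequence on which every $d_j$ converges in $\mathbb C\cup\{\infty\}$, and use

$$
\det(Q-D)_{JJ}=\sum_{I\subset J}\det Q_{II}\prod_{j\in J\setminus I}(-d_j),
$$

where the empty determinant is one.

If all limits with $j\in J$ are $0$ or $\infty$, the ratio tends to $|\det Q_{II}|$ with $I=\{j\in J:d_j\to0\}$. This is nonzero by (13).

Otherwise $d_j\to d\ne0,\infty$ for some $j\in J$. Then $\eta=(\ln\rho)/(\beta_ja)+O(1)$, and $|d_i|$ is of order $\rho^{2-2\beta_i/\beta_j}$. Lighter channels have $d_i\to\infty$, and heavier ones have $d_i\to0$. The ratio tends to $|\pi_{J,j}(d)|$ divided by a power of $1+|d|$. Moreover $\operatorname{Re}q=\pm\rho+o(1)$, so $\arg d_j=\pm2\beta_ja\rho+o(1)$ modulo $2\pi$. Admissibility implies $\pi_{J,j}(d)\ne0$.

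Both cases give a contradiction, which proves Eq. (19).

The matrix $[\Lambda^{-1}(Q-D)\Lambda^{-1}]_{JJ}$ has bounded entries, so Eq. (19) bounds its inverse. Adding $\mathcal E_{JJ}=o(1)$ preserves this property. Hence

$$
\|(W_{JJ})^{-1}\|\le\frac{c\rho}{1+\min_j|d_j|}\le c\min\{\rho,\ \rho^{-1}e^{2\beta_+a\eta}\}. \tag{20}
$$

In particular, large admissible circles carry no poles on any sheet.

*Step 5: the remainder.* Apply Theorem 1(a) to the disc $|x'|<\rho^2$, with $x'=\rho^2e^{2i\vartheta}$ on the boundary and $\eta=\rho\sin\vartheta$. For $p$ in a compact set, $|K\,dx'|\le c\,d\vartheta$.

Put $\gamma=\alpha\beta_+a$. Then $\gamma\le\beta_+a$ and $\gamma\le\beta_-(2a-r-r')$. Equations (15), (16) and (20) give

$$
\|B\|\le\frac c\rho+c\int_0^\pi\min\{\rho,\rho^{-1}e^{2\beta_+a\eta}\}\,e^{-\gamma\eta}\,d\vartheta.
$$

The arc $\eta>\rho/2$ contributes $O(\rho e^{-\gamma\rho/2})$. On the two remaining arcs, $|d\vartheta|\le2|d\eta|/\rho$. With $\eta_*=(\ln\rho)/(\beta_+a)$, they contribute at most

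$$
c\rho^{-2}\int_0^{\eta_*}e^{(2\beta_+a-\gamma)\eta}d\eta+c\int_{\eta_*}^\infty e^{-\gamma\eta}d\eta=O(\rho^{-\alpha}).
$$

This proves Eq. (14).

Finally, the product of $\mathcal J$ over all sheets is even in every $q_j$, hence entire in $x$. It is not identically zero, by Step 1 and the connectedness of $X$. The Volterra equation for $\varphi$ bounds it by $ce^{c\sqrt{|x|}}$. Jensen's formula then gives $O(\rho)$ zeros in $|x|<\rho^2$. ∎

Theorem 4 applies directly to production spectra. For an integrable source $\phi$ supported in $[0,r_0]$, with $r_0<a$, the outgoing flux in an open channel $f$ is proportional to $q_f|F_f|^2$, where $F_f=\int[G(a,r')\phi(r')]_f\,dr'$. Taking $b=a+r_0$ and, for brevity, poles of the type (4), we obtain

$$
w_f=q_f\left|\sum_{n=1}^m\frac{R_{fn}}{x-x_n}\prod_{j=1}^N\frac{q_j+q_{jn}}{2q_{jn}}\right|^2+O(m^{-\alpha}),\qquad
\alpha=\frac{\beta_-}{\beta_+}\Big(1-\frac{r_0}a\Big). \tag{21}
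$$

The sum runs over the poles on all sheets inside an admissible circle. The formula has no background and holds uniformly across the thresholds.

For scattering, $S=e^{-ika}[1+2i\sqrt k\,G(a,a)\sqrt k\,]e^{-ika}$. Equations (15), (16) and (20) give $\|G(a,a)\|\le c\rho$ on all sheets over admissible circles. By Eq. (5) with $L=\rho^2$ and $\nu=2$, $G(a,a)$ equals its pole sum plus a polynomial of first degree in the momenta, up to $O(1/\rho)$.

### D. Discussion

In Ref. [4], the second pole pair did not stabilize, and it contributed mostly negative strength above the $\bar KN$ threshold. Section III A suggests an explanation. The imaginary part of the response function includes the $\bar KN$ flux, which is absent from a πΣ spectrum, so a fit with Eq. (1) has to imitate its subtraction. We have not shown that this is the origin of that particular pair.

Nor does Theorem 2 determine how far the value $1420-48i$ MeV will move. That question, and the choice between one and two poles, require a new fit with Eq. (11).

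Theorems 1–3 use only the stated analyticity. Theorem 4 is restricted to finite-range S-wave potentials satisfying (13). Real hadronic amplitudes also have left-hand cuts and a $\pi\pi\Lambda$ cut. These were neglected in Ref. [4], and if they are retained they belong to the boundary term in Eq. (3).

## IV. Summary and Conclusion

The Mittag-Leffler expansion, previously available for up to three thresholds, holds for any number of them with the elementary pole term (4). Its truncation error obeys Eq. (5). For finite-range potentials satisfying (13), the pure pole sum converges at the rate given in Theorem 4, for arbitrary channel masses.

For Λ(1405), the single imaginary part in Eq. (1) misses a threshold term whose leading size is fixed by unitarity. Equations (11) and (12) are exact replacements, and they accommodate all six two-body thresholds with their physical masses. The next step is to fit them to the photoproduction and $K^-p$ data.
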